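\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newcommand{\PP}{\mathbb P^2}
\newcommand{\dd}{\mathrm d}

\title{On Kulikov's Inequality in the Chisini Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kulikov proved that a generic morphism of a surface onto $\PP$ is determined by its discriminant curve once its degree exceeds an explicit function of the degree, genus and number of cusps of that curve. We give a short proof of this theorem. The fibre product of two generic morphisms with the same discriminant curve has an ordinary double curve, even over the cusps, so the one intersection number that matters is the degree of a vector bundle. The irreducibility of the fibre product follows from a double count. The proof uses no classification of local covers, no blow-ups and no case analysis of groups. It also applies to discriminant curves with arbitrary singularities, as long as the ramification curves are non-singular.
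\end{abstract}

\section*{Introduction}

Let $B\subset\PP$ be an irreducible complex curve of degree $2d$ and geometric genus $g$, whose singular points are $c$ ordinary cusps and any number of nodes. A finite morphism $f:S\to\PP$ of degree at least $3$ is {\it a generic morphism with discriminant curve $B$} if

$(i)$ the surface $S$ is projective, irreducible and non-singular;

$(ii)$ $f$ is \'etale over the complement of $B$;

$(iii)$ $f^*(B)=2R+C$ for a non-singular irreducible curve $R$ and a reduced curve $C$ not containing $R$;

$(iv)$ $f$ maps $R$ onto $B$ as its normalization.

\noindent
We call $f_1:S_1\to\PP$ and $f_2:S_2\to\PP$ {\it equivalent} if $S_1$ and $S_2$ are isomorphic over $\PP$. The problem of recovering $f$ from $B$ goes back to Chisini \cite{Chi}.

\begin{conj}
Two generic morphisms with the same discriminant curve are equivalent if one of them has degree at least $5$.
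\end{conj}

Degree $4$ is not enough: a sextic with nine cusps carries non-equivalent generic morphisms of degrees $3$ and $4$ (\cite{Chi}, \cite{Cat}). Moishezon \cite{Moi} settled the case of generic projections of smooth surfaces in $\mathbb P^3$. The basic general result is the main theorem of \cite{Kul1}, and our aim is to simplify its proof.

\begin{thm}[Kulikov]\label{main}
Let $f$ be a generic morphism of degree $N$ with discriminant curve $B$, and suppose that
\begin{equation}\label{in}
N>\frac{4(3d+g-1)}{2(3d+g-1)-c}.
\end{equation}
Then every generic morphism with discriminant curve $B$ is equivalent to $f$.
\end{thm}

From Theorem \ref{main}, Nemirovski \cite{Nem} deduced the conjecture in degrees at least $12$, and Kulikov \cite{Kul2} deduced it for generic projections. Both results have recently been carried over to higher dimensions \cite{Kul4}. Other singularities are treated in \cite{KK}, in \cite{MP}, and in the papers surveyed in \cite{Kul3}.

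The plan of our proof is Kulikov's. Given two non-equivalent morphisms, he takes the normalization $X$ of their fibre product and applies the Hodge index theorem to a curve $\widetilde R\subset X$ lying over both ramification curves. The work lies in three facts about $X$ and $\widetilde R$, and we prove each of them differently.

1) {\it $X$ is non-singular.} In \cite{Kul1} this rests on the normal form of a cover over a cusp, its braid group monodromy and its Galois closure. We look at one Hessian matrix, which treats cusps and ordinary points alike.

2) {\it $X$ is irreducible.} In \cite{Kul1} this is a case analysis of subgroups of a product of two symmetric groups, based on the list of their normal subgroups, with extra cases in degree $4$. The paper \cite{MP} quotes that analysis. We count one set of triples in two ways.

3) {\it $\widetilde R^2=2(3d+g-1)-c>0$.} In \cite{Kul1} the value is found by blowing up repeatedly over each cusp, and the sign comes from Pl\"ucker's formulas. We obtain the value as the degree of the kernel of a map of vector bundles, and the sign from the Euler sequence.

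As no local classification enters, the argument gives more.

\begin{thm}\label{gen}
Theorem \ref{main} holds for morphisms satisfying $(i)$--$(iv)$ over an irreducible curve $B$ with arbitrary singularities, if $c$ denotes $\sum(m_\beta-1)$, where $\beta$ runs over the local branches of $B$ and $m_\beta$ is the multiplicity of $\beta$.
\end{thm}

For singularities of type $x^n=y^m$ this is due to Manfredini and Pignatelli \cite{MP}, who first classify the local covers. The two smooth local sheets of the fibre product can be seen in their explicit models, and in those of \cite{Kul1}. Our devices are also familiar in other settings. The last step of Proposition \ref{double} is the Morse lemma with a parameter. Proposition \ref{square} is a variant of the usual formula for the product of the two normal bundles along a normal crossing (cf.\ \cite{Fri}). The count in Lemma \ref{count} is of the kind used for block designs.

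Section 1 deals with the differential and the monodromy of a generic morphism. Theorem \ref{main} is proved in section 2 and Theorem \ref{gen} in section 3. The proofs use only textbook facts, and no result of the papers cited above.

\section{Auxiliary results.}

{\bf 1.1.} Throughout the paper we put
$$r=3d+g-1 .$$
Let $f:S\to\PP$ be a generic morphism with discriminant curve $B$. By $(iv)$, the curve $R$ and the map $\nu=f_{\mid R}:R\to\PP$ depend only on $B$. By $(ii)$ and $(iii)$, the divisor of the Jacobian determinant of $f$ is $R$, with multiplicity one.

\begin{lem}\label{R}
$R^2=r$.
\end{lem}

\begin{proof}
Let $E$ be the pull-back of a line. Then $K_S=R-3E$ and $(E,R)=2d$, so adjunction gives $2g-2=2R^2-6d$.
\end{proof}

\begin{lem}\label{L}
The differential $\dd f$ has rank one at every point of $R$. Its images form a line subbundle $L\subset\nu^*T_{\PP}$ which depends only on $B$, and
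$$\deg L=2-2g+c .$$
\end{lem}

\begin{proof}
If $\dd f$ were zero at a point, its determinant would vanish there to order at least two, and $R$ would be singular. So the rank is one along $R$, and $L$ is a line subbundle.

The map $\dd\nu$ is a restriction of $\dd f$, so it sends $T_R$ to $L$. It vanishes only at the $c$ points over the cusps. These zeros are simple, since there $\nu(s)=(s^2,s^3)$ in suitable coordinates. Hence $\deg L=\deg T_R+c$. Away from these points $L=\dd\nu(T_R)$, and by continuity this determines $L$ in terms of $B$.
\end{proof}

\begin{cor}\label{pos}
$2r-c>0$. In particular, $r>0$.
\end{cor}

\begin{proof}
The line bundle $\nu^*T_{\PP}/L$ has degree $6d-(2-2g+c)=2r-c$. By the Euler sequence it is a quotient of $\nu^*\mathcal O(1)^{\oplus3}$. So it receives a non-zero map from $\nu^*\mathcal O(1)$, and its degree is at least $2d$.
\end{proof}

\noindent
{\bf 1.2.} Choose a base point $p\notin B$. The group $\pi_1=\pi_1(\PP\setminus B,p)$ is generated by the {\it geometric generators}, that is, by small circles around smooth points of $B$ joined to $p$ by paths. A conjugate of a geometric generator is again one.

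Since $S$ is irreducible, $\pi_1$ acts transitively on the fibre $F=f^{-1}(p)$. By $(iii)$ and $(iv)$, each geometric generator acts as a transposition. A transitive group generated by transpositions is the full symmetric group, in which all transpositions are conjugate. Therefore {\it any two points of $F$ are interchanged by some geometric generator}.

\begin{lem}\label{count}
Let $F_1$ and $F_2$ be the fibres over $p$ of two generic morphisms with discriminant curve $B$. Then either $\pi_1$ is transitive on $F_1\times F_2$, or one of its orbits is the graph of a bijection between $F_1$ and $F_2$.
\end{lem}

\begin{proof}
Put $N_i=|F_i|$. By symmetry we may assume $N_1\le N_2$. Suppose that $O\ne F_1\times F_2$ is an orbit, and for $x\in F_1$ put
$$O_x=\{y\in F_2\mid (x,y)\in O\}.$$
If $x\neq x'$, a geometric generator interchanging $x$ and $x'$ carries $O_x$ to $O_{x'}$. It acts on $F_2$ as a transposition, so $|O_x\setminus O_{x'}|\le1$.

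By transitivity on $F_2$, every $y\in F_2$ lies in $O_x$ for the same number $k$ of points $x$, and $0<k<N_1$. Counting the triples $(x,x',y)$ with $y\in O_x\setminus O_{x'}$, we get
$$N_2(N_1-1)\le N_2\,k(N_1-k)=\sum_{x\ne x'}|O_x\setminus O_{x'}|\le N_1(N_1-1).$$
Hence $N_1=N_2$, and $k$ is $1$ or $N_1-1$. Thus $O$ or its complement is the graph of a $\pi_1$-equivariant map $F_2\to F_1$. As both actions are transitive, this graph is a single orbit and the map is onto, hence bijective.
\end{proof}

\section{Proof of Theorem \ref{main}.}

{\bf 2.1.} Let $f_1=f:S_1\to\PP$, and suppose that $f_2:S_2\to\PP$ is a generic morphism with discriminant curve $B$, of any degree, which is not equivalent to $f_1$. Both ramification curves $R_i\subset S_i$ are identified with $R$. So the fibre product
$$Z=\{(p_1,p_2)\in S_1\times S_2\mid f_1(p_1)=f_2(p_2)\}$$
contains the diagonal $\Delta\simeq R$ of $R_1\times R_2$.

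\begin{prop}\label{double}
Outside $\Delta$, the variety $Z$ is a non-singular surface. In an analytic neighbourhood of any point of $\Delta$, it is the union of two non-singular surfaces which meet exactly in $\Delta$ and have distinct tangent planes there.
\end{prop}

\begin{proof}
Let $z=(p_1,p_2)\in Z\setminus\Delta$. If $p_i\notin R_i$ for some $i$, then $\dd f_i$ is onto. Otherwise $p_1$ and $p_2$ correspond to the two branches of a node, and the images of $\dd f_1$ and $\dd f_2$ are the two tangent lines. In both cases these images span the tangent plane of $\PP$, and the implicit function theorem applies.

Now let $z\in\Delta$. Take coordinates $(t,w)$ on $\PP$, centred at the image of $z$, such that $\dd t$ is non-zero on the line $L_z$. By Lemma \ref{L}, the pull-back of $t$ can be completed to coordinates $(t,u)$ on $S_1$ and $(t,v)$ on $S_2$. Then
$$f_1(t,u)=(t,\varphi(t,u)),\qquad f_2(t,v)=(t,\psi(t,v)),$$
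and $Z$ is the surface in $(t,u,v)$-space with equation
$$\Phi=\varphi(t,u)-\psi(t,v)=0 .$$
The partial derivatives $\varphi_u$ and $\psi_v$ are the Jacobians of $f_1$ and $f_2$, so they vanish on $\Delta$. Also $\varphi_t=\psi_t$ on $\Delta$, because $(1,\varphi_t)$ and $(1,\psi_t)$ both span $L$. Thus $\Phi$ and $\dd\Phi$ vanish on $\Delta$.

We claim that the Hessian matrix of $\Phi$ at $z$ has rank at least two. Its $u$-row $\dd\varphi_u$ and its $v$-row $-\dd\psi_v$ are non-zero, since $\varphi_u$ and $\psi_v$ are reduced equations of the non-singular curves $R_1$ and $R_2$. Its entry $\Phi_{uv}$ is zero. But a symmetric matrix of rank at most one has the form $(\lambda_j\lambda_k)$, and $\lambda_u\lambda_v=0$ would make one of these two rows vanish. This proves the claim.

Choose coordinates $(x_1,x_2,x_3)$ at $z$ in which $\Delta=\{x_1=x_2=0\}$. Since $\Phi$ and $\dd\Phi$ vanish on $\Delta$,
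$$\Phi=a_0x_1^2+a_1x_1x_2+a_2x_2^2$$
with holomorphic coefficients $a_j$. By the claim, $a_1^2-4a_0a_2\ne0$ at $z$. After a linear change of $x_1,x_2$ we have $a_0(z)\neq0$, and the quadratic formula gives
$$\Phi=a_0(x_1-\mu_1x_2)(x_1-\mu_2x_2),$$
where $\mu_1,\mu_2$ are holomorphic near $z$ and $\mu_1(z)\ne\mu_2(z)$. The last two factors define the required surfaces.
\end{proof}

\begin{prop}\label{irr}
$Z$ is irreducible.
\end{prop}

\begin{proof}
The variety $Z$ is finite over $\PP$ and is locally given by two equations in $S_1\times S_2$. So each of its irreducible components is a surface mapping onto $\PP$. Over $\PP\setminus B$ it is an unramified cover with fibre $F_1\times F_2$, and therefore its components correspond to the orbits of $\pi_1$ on this set.

If there were several, Lemma \ref{count} would give a component whose projections to $S_1$ and $S_2$ are finite of degree one. They would be isomorphisms, as the $S_i$ are normal. Then $f_1$ and $f_2$ would be equivalent.
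\end{proof}

\noindent
{\bf 2.2.} Let $X$ be the normalization of $Z$ and $\widetilde R\subset X$ the reduced preimage of $\Delta$. By Proposition \ref{double}, normalizing just separates the two local sheets along $\Delta$. So $X$ is a non-singular projective surface, irreducible by Proposition \ref{irr}, and $\rho:\widetilde R\to\Delta$ is an unramified double cover. Let $\sigma$ be its involution. If $\widetilde R$ is disconnected, degrees of bundles on it are summed over the components.

\begin{prop}\label{square}
$\widetilde R^2=2r-c$.
\end{prop}

\begin{proof}
The normal bundle of $\Delta$ in $S_1\times S_2$ is
$$\mathcal N=(T_{S_1\mid R_1}\oplus T_{S_2\mid R_2})/T_\Delta .$$
By Lemma \ref{R}, each $T_{S_i\mid R_i}$ has degree $2-2g+r$. So $\mathcal N$ has rank three and degree $2-2g+2r$. The map
\begin{equation}\label{diff}
(\xi_1,\xi_2)\longmapsto \dd f_1(\xi_1)-\dd f_2(\xi_2)
\end{equation}
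vanishes on $T_\Delta$, and by Lemma \ref{L} it induces a surjection $\mathcal N\to L$. The kernel $M$ is a bundle of rank two with
$$\deg M=(2-2g+2r)-(2-2g+c)=2r-c .$$

The map (\ref{diff}) vanishes on the tangent planes of both sheets of $Z$, because $f_1(p_1)=f_2(p_2)$ on $Z$. Modulo $T_\Delta$, these planes are therefore two distinct lines in the fibre of $M$ at $z\in\Delta$. These lines are the fibres, at the two points of $\rho^{-1}(z)$, of the normal bundle $\widetilde{\mathcal N}$ of $\widetilde R$ in $X$. Hence the differential of $X\to S_1\times S_2$ gives an isomorphism
$$\widetilde{\mathcal N}\oplus\sigma^*\widetilde{\mathcal N}\simeq\rho^*M .$$
Taking degrees, we find $2\widetilde R^2=2(2r-c)$.
\end{proof}

\noindent
{\bf 2.3.} The Hodge index theorem (\cite{Har}, V.1.9) implies that if $A$ and $D$ are divisors on an irreducible non-singular projective surface and $A^2>0$, then $A^2\cdot D^2\le(A,D)^2$.

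The projection $h:X\to S_2$ has degree $\deg f_1=N$, and $h_*\widetilde R=2R_2$. Put $A=h^*R_2$. By the projection formula and Lemma \ref{R},
$$A^2=Nr,\qquad (A,\widetilde R)=2r .$$
Both $r$ and $2r-c$ are positive by Corollary \ref{pos}. Taking $D=\widetilde R$, we get $Nr(2r-c)\le4r^2$, that is,
$$N\le\frac{4r}{2r-c}.$$
This contradicts (\ref{in}) and proves Theorem \ref{main}. \qed

\section{Discriminant curves with arbitrary singularities.}

{\it Proof of Theorem} \ref{gen}. The type of the singular points of $B$ was used twice.

In Lemma \ref{L} it served to count the zeros of $\dd\nu$. At a branch of multiplicity $m$ the map $\dd\nu$ vanishes to order $m-1$, so the lemma holds with the new meaning of $c$.

In Proposition \ref{double} it served to show that $Z\setminus\Delta$ is non-singular. This can now fail, but only at the finitely many pairs $(p_1,p_2)$ of distinct points of $R$ with $\nu(p_1)=\nu(p_2)$. The description of $Z$ near $\Delta$ and Proposition \ref{irr} are unaffected. Define $X$ by normalizing $Z$ and resolving the singular points that remain. The resolution changes nothing near $\widetilde R$, so Proposition \ref{square} holds. The morphism $h:X\to S_2$ is generically finite of degree $N$, with $h_*\widetilde R=2R_2$, and 2.3 applies as it stands. \qed

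\end{document}
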